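\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,parskip,natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\Sol}{\Sigma^{\Phi}}
\newcommand{\Cand}{M^{\star}}

\title{A Short Proof of Existence under Consistent Conjectures\\
in Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of \citet{ds}: in a two-sided
dynamic market with irreversible one-to-one matching, consistent conjectures make every
candidate matching a solution, and solutions exist. We express the absence of all blocks,
by individuals and by pairs, as one inequality $x\ge f(x)$ for a nonincreasing map $f$ on
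payoff vectors. Under consistency, a candidate's true payoffs $w$ are at least its payoffs
$x$ in an auxiliary static market, so $w\ge x\ge f(x)\ge f(w)$. The same map shows that
candidates exist, through the extremal argument of \citet{sotomayor}. No matching theorem
is assumed.
\end{abstract}

\section{Introduction}\label{sec:intro}
In this paper, we simplify the proof of the existence theorem of \citet{ds} for dynamic
matching markets. Agents in these markets arrive over time and leave once matched. Whether
an agent accepts a partner today depends on the matchings they think could follow if they
waited, which are called their \emph{conjectures}. A matching is a \emph{solution} if, in
every period, no agent is sure to gain by waiting and no two agents who are present would
both gain by matching at once.

The theorem concerns \emph{candidate} matchings. To form one, give each agent the payoff of
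their worst conjecture as an outside option, choose a stable matching of the resulting
static market for today, and follow it with a solution for the agents who remain.
Conjectures are \emph{consistent} if each candidate is conjectured by everyone it asks to
wait. The conclusion has two parts: every candidate is a solution, and a candidate exists.
The original proof obtains the first part by examining four kinds of blocks, and the second
by citing \citet{gs}.

We obtain both parts from one monotone map, introduced in Section~\ref{sec:cc}. Given a
payoff vector $x$, the map returns the threshold $f_k(x)$ that each agent $k$ must reach
for $x$ to be unblocked. Thresholds fall when payoffs rise. A candidate meets the
thresholds in the static market, and consistency ensures that its true payoffs are at least
its static payoffs. Hence it meets the thresholds in the dynamic market too. Monotonicity
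also yields the static stable matching in one paragraph, with no algorithm and no
tie-breaking. The complete proof is in Appendix~\ref{app:proofs}.

\paragraph{Related Literature}
The theorem and all the concepts in its statement are due to \citet{ds}, whose proof is the
only one we know. Using the worst conjecture to build a market without externalities goes
back to \citet{st}, and \citet{doval} applies this device to dynamic markets with
irreversible matching. Consistency is the dynamic counterpart of the condition in
\citet[Proposition~2]{hafalir}. More recently, \citet{nss} prove existence for
rationalizable conjectures in the related setting of static markets with externalities.

Our tools come from static matching. The map $f$ is a one-sided variant of the
best-available-partner map with which \citet{adachi} characterizes stable matchings (see
also \citealp{eo}), although we need no fixed-point theorem. The extremal argument is that
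of \citet{sotomayor}: what we call admissible matchings are her \emph{simple} matchings,
written in terms of $f$ (see also \citealp{brr}). We claim neither tool as new. Our
contribution is to use $f$ to compare the static and the dynamic market, so that one
monotonicity property proves the whole theorem.

\section{Model}\label{sec:model}
The model is that of \citet{ds}, except that we write $W_t$ for payoffs on both sides.

\paragraph{Economy}
An economy $E^T=(A_1,B_1,\dots,A_T,B_T)$ is a list of pairwise disjoint finite sets. The
members of $A_t$ and $B_t$ arrive in period $t$ on sides $A$ and $B$, respectively. We write
$a$ and $b$ for agents on the two sides, and $k$ for an agent on either.

\paragraph{Matchings}
A \emph{period-$t$ matching} $m_t$ is a collection of disjoint pairs $(a,b)$ of agents who
have arrived by $t$. We write $m_t(k)=k$, and call $k$ \emph{single}, if $k$ has arrived and
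is in no pair. A \emph{matching} is a sequence $m=(m_1,\dots,m_T)$ in which every pair, once
formed, persists. Its history before $t$ is $m^{t-1}=(m_1,\dots,m_{t-1})$, with
$m^0=\emptyset$. An agent is \emph{available} in period $t$ if they have arrived by $t$ and
were not matched earlier.

A period-1 matching $\mu$ leaves a \emph{continuation economy} $E_2^T(\mu)$ of length $T-1$,
in which the agents single under $\mu$ join the period-2 arrivals. Thus, a matching $m$
consists of $m_1$ and a matching for $E_2^T(m_1)$, which we call its \emph{continuation}.

\paragraph{Preferences}
A pair $(a,b)$ yields real utilities $u(a,b)$ to $a$ and $v(a,b)$ to $b$, and ties are
allowed. Agent $k$ has discount factor $\delta_k\in[0,1]$, with $0^0=1$. If $m$ forms the
pair $(a,b)$ in period $s$, then in each period $t\le s$ in which they are available, its
members have payoffs
\[
W_t(a,m)=\delta_a^{\,s-t}u(a,b),\qquad W_t(b,m)=\delta_b^{\,s-t}v(a,b).
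\]
An agent who never matches has payoff $0$.

\section{Conjectures and solutions}\label{sec:solutions}
In this section, we recall the solution concept. A family of conjectures $\Phi$ assigns to
each history $m^{t-1}$ and each available agent $k$ a nonempty set $\varphi_t(m^{t-1},k)$ of
matchings that extend $m^{t-1}$ and leave $k$ single in period $t$.

\begin{definition}[Solutions]\label{def:solution}
A matching $m$ is \emph{unblocked in period $t$} if
\begin{enumerate}
\item every available agent $k$ has some $\overline m\in\varphi_t(m^{t-1},k)$ with
$W_t(k,m)\ge W_t(k,\overline m)$, and
\item no two available agents $a,b$ have $u(a,b)>W_t(a,m)$ and $v(a,b)>W_t(b,m)$.
\end{enumerate}
It is a \emph{$\Phi$-solution} if it is unblocked in every period. The set of
$\Phi$-solutions is $\Sol_T(E^T)$.
\end{definition}

In recursive form \citep[Definition~7]{ds}, $m\in\Sol_T(E^T)$ if and only if $m$ is
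unblocked in period~1 and its continuation belongs to $\Sol_{T-1}(E_2^T(m_1))$. When $T=1$,
all conditions on continuations, here and below, are void.\footnote{The only property of the
sets of continuation solutions that we use is their nonemptiness. It therefore does not
matter whether later conjectures depend on the history or only on the economy it leaves.}

\section{Consistent conjectures and thresholds}\label{sec:cc}
In this section, we define candidates and consistency, introduce the map $f$, and state the
theorem. Throughout, $E^T$ is fixed, $K=A_1\cup B_1$, and vectors in $\mathbb R^K$ are
compared coordinate by coordinate.

\paragraph{Candidate matchings}
The \emph{reservation value} of $k\in K$ is
\[
r_k=\min\{W_1(k,\overline m):\overline m\in\varphi_1(\emptyset,k)\}.
\]
The minimum exists because there are finitely many matchings. For $t=1$, part~1 of
Definition~\ref{def:solution} says exactly that $W_1(k,m)\ge r_k$ for all $k\in K$.

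The \emph{induced one-period economy} is the static market on $K$ in which a single agent
$k$ receives $r_k$. There, a period-1 matching $\mu$ has the payoff vector $x(\mu)$ given by
\[
x_a(\mu)=u(a,b)\ \text{ and }\ x_b(\mu)=v(a,b)\quad\text{if }(a,b)\in\mu,
\qquad\qquad x_k(\mu)=r_k\quad\text{if }\mu(k)=k.
\]
The matching $\mu$ is \emph{stable} in this economy if $x(\mu)\ge r$ and no
$(a,b)\in A_1\times B_1$ has $u(a,b)>x_a(\mu)$ and $v(a,b)>x_b(\mu)$.

\begin{definition}[Candidates and consistency]\label{def:cc}
A matching $m$ is a \emph{candidate} if $m_1$ is stable in the induced one-period economy
and the continuation of $m$ belongs to $\Sol_{T-1}(E_2^T(m_1))$. The set of candidates is
$\Cand$. The period-1 conjectures are \emph{consistent} if every $m\in\Cand$ satisfies
\begin{equation}\label{eq:cc}\tag{CC}
m\in\varphi_1(\emptyset,k)\quad\text{for all $k\in K$ with $m_1(k)=k$.}
\end{equation}
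\end{definition}

\paragraph{Thresholds}
Define $f:\mathbb R^K\to\mathbb R^K$ by
\begin{equation}\label{eq:f}
f_a(x)=\max\bigl(\{r_a\}\cup\{u(a,b):b\in B_1,\ v(a,b)>x_b\}\bigr),
\qquad f_b(x)=r_b .
\end{equation}
In words, $f_a(x)$ is the most that $a$ can secure by waiting or by approaching someone who
would strictly gain. Pairs need not be counted again on side $B$, because each has a member
on side $A$.

The inequality $x_a\ge f_a(x)$ says that $x_a\ge r_a$ and that no $b$ has both
$u(a,b)>x_a$ and $v(a,b)>x_b$. Moreover, $f$ depends only on side-$B$ payoffs, and raising
these can only remove terms from the maximum in \eqref{eq:f}. These two facts give the
following:

\begin{observation}\label{obs:f}\leavevmode
\begin{enumerate}
\item[(i)] A period-1 matching $\mu$ is stable if and only if $x=x(\mu)$ satisfies
$x\ge f(x)$. A matching $m$ is unblocked in period~1 if and only if $w=W_1(\cdot,m)$
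satisfies $w\ge f(w)$.
\item[(ii)] If $y_b\ge x_b$ for all $b\in B_1$, then $f(y)\le f(x)$.
\end{enumerate}
\end{observation}

Thus, the static and the dynamic market apply the same test to two different vectors, and a
vector above one that passes the test also passes it. The role of consistency is to place
the dynamic vector above the static one. This leads to the theorem:

\begin{theorem}[\citealp{ds}, Theorem~1]\label{thm:main}
Let $\Sol_{T-1}$ be nonempty valued, and let the period-1 conjectures for $E^T$ be
consistent. Then
\[
\emptyset\ne\Cand\subseteq\Sol_T(E^T).
\]
\end{theorem}

The proof is in Appendix~\ref{app:proofs}, which also covers the non-recursive version of
the theorem. \citet{ds} point out that \eqref{eq:cc} need only hold for one candidate for
that candidate to be a solution. The same proof gives the exact condition:

\begin{corollary}\label{cor:exact}
For arbitrary conjectures, a candidate $m$ is a $\Phi$-solution if and only if
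$W_1(k,m)\ge r_k$ for all $k\in K$ with $m_1(k)=k$. In particular, any candidate that
satisfies \eqref{eq:cc} is a $\Phi$-solution.
\end{corollary}

\paragraph{Comparison with \citet{ds}}
The original verification is itself brief. It treats, in turn, blocks by an agent who
matches now, by two such agents, by an agent who waits, and by a pair containing an agent
who waits. The last case is argued by contradiction and is written out for one member of the
pair. Completing it takes the corresponding bound for the other member, who may either match
or wait. Here, the only distinction is between matching and waiting, and it is made once, to
compare two vectors. The four cases then reduce to the single line \eqref{eq:chain}.

The original proof also imports the existence of static stable matchings. Some argument for
this fact is unavoidable. When $T=1$, we have $r=0$, unrestricted conjectures are
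consistent, and Theorem~\ref{thm:main} is the existence theorem of \citet{gs} with ties. Our
proof includes that argument, and it needs nothing beyond Observation~\ref{obs:f}.

\section{Conclusions}\label{sec:conclusions}
We have proved the existence theorem for consistent conjectures from the fact that thresholds
fall when payoffs rise. The proof uses one property of intertemporal preferences: a pair
formed today receives its match utilities today. How agents evaluate later outcomes plays no
role. Corollary~\ref{cor:exact} also reduces the work of checking a new solution concept. To
decide whether a candidate is a solution, it suffices to compare the payoff of each waiting
agent with that agent's reservation value.

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\section{Proofs and further statements for Section~\ref{sec:cc}}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
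\emph{Step 1: Every candidate is a solution.}
Let $m\in\Cand$, $x=x(m_1)$, and $w=W_1(\cdot,m)$. If $k$ matches in period~1, then
$w_k=x_k$. Otherwise, \eqref{eq:cc} gives $w_k\ge r_k=x_k$. By Observation~\ref{obs:f},
\begin{equation}\label{eq:chain}
w\ \ge\ x\ \ge\ f(x)\ \ge\ f(w).
\end{equation}
So $m$ is unblocked in period~1, and its continuation is a solution by the definition of
$\Cand$.

\emph{Step 2: A candidate exists.}
Call a period-1 matching $\mu$ \emph{admissible} if $x_k(\mu)\ge f_k(x(\mu))$ for all $k$ on
side $B$ and all matched $k$ on side $A$. The empty matching is admissible. Choose an
admissible $\mu$ that maximizes $\sum_{b\in B_1}x_b(\mu)$, and let $x=x(\mu)$.

If $\mu$ is not stable, some single $a$ has $f_a(x)>x_a=r_a$, so $f_a(x)=u(a,b)$ for some
$b$ with $v(a,b)>x_b$. Form $\nu$ by pairing $a$ with $b$ and leaving $b$'s former partner,
if any, single. Let $y=x(\nu)$. On side $B$, the only change is $y_b>x_b$, so
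$f(y)\le f(x)$. Now $y_a=f_a(x)$, and every other $k$ who is on side $B$ or matched under
$\nu$ has $y_k\ge x_k\ge f_k(x)$, because $\mu$ is admissible. Hence $\nu$ is admissible and
has a larger sum, a contradiction.

So $\mu$ is stable, and $\mu$ followed by any element of $\Sol_{T-1}(E_2^T(\mu))$ is a
candidate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The condition is necessary by part~1 of Definition~\ref{def:solution}. It is sufficient
because it gives $w\ge x$, which is all that Step~1 takes from \eqref{eq:cc}.
\end{proof}

\paragraph{The non-recursive version}
At any history $m^{t-1}$, define the reservation values, the induced one-period economy, and
$f$ as in Section~\ref{sec:cc}, with the available agents in place of $K$, $W_t$ in place of
$W_1$, and $\varphi_t(m^{t-1},\cdot)$ in place of $\varphi_1(\emptyset,\cdot)$.
Observation~\ref{obs:f} then holds in period $t$, for the same reasons. Let $\Cand(\Phi)$ be
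the set of matchings $m$ such that, for every $t$, the restriction of $m_t$ to the available
agents is stable in the economy induced at $m^{t-1}$.

\begin{theorem}[\citealp{ds}, Theorem~A.1]
Suppose $m\in\varphi_t(m^{t-1},k)$ whenever $m\in\Cand(\Phi)$ and $m_t(k)=k$. Then
$\emptyset\ne\Cand(\Phi)\subseteq\Sol_T(E^T)$.
\end{theorem}

\begin{proof}
For $m\in\Cand(\Phi)$, Step~1 gives \eqref{eq:chain} at each history $m^{t-1}$, so $m$ is
unblocked in every period. The construction of $\mu$ in Step~2 works for any reservation
values. Applying it in periods $1,\dots,T$ in turn produces an element of $\Cand(\Phi)$.
\end{proof}

\end{document}
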